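\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\agm}{\operatorname{agm}}
\newcommand{\ee}{\mathbf{e}}
\begin{document}
\title{\bf Large Multiplicities of Periodic Orbit Lengths for Twelve Non-Arithmetic Hecke Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lower bounds are proved for multiplicities of periodic orbit lengths of Hecke triangle groups. Let $\Lambda$ be the sum of the Lyapunov exponents of the non-trivial Galois conjugates of the group. For $\Lambda\le1$ all moments of order $p>1$ of the multiplicities are bounded from below in closed form, and the largest multiplicity among lengths up to $L$ is at least $\exp[(\frac12\sqrt{1-\Lambda}-o(1))L]$. The condition $\Lambda<1$ is not necessary: the largest multiplicity also grows exponentially for $n=14,30$, where $\Lambda=1$, and for $n=16,20,24$, where $\Lambda>1$. This covers all Hecke groups whose invariant trace field has degree at most four, except $n=15$. The main tool is a variational principle in a unitary representation built from the conjugate groups.
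\end{abstract}

\section{Introduction}

A hyperbolic surface of finite area has asymptotically $e^L/L$ primitive periodic orbits of length at most $L$ (see e.g.\ \cite{Hejhal}). This law does not tell how many orbits share a length. Let $g(l)$ be the number of orbits of length exactly $l$, and put
\begin{equation}
M_p(L)=\sum_{l\le L}g(l)^p ,
\end{equation}
where the sum runs over different lengths. Thus $M_0$ counts lengths and $M_1\sim e^L/L$ counts orbits. Three natural measures of degeneracy are
\begin{equation}
\bar g(L)=\frac{M_1(L)}{M_0(L)}\;\le\;\tilde g(L)=\frac{M_2(L)}{M_1(L)}\;\le\; g_{\max}(L)=\max_{l\le L}g(l).
\end{equation}
The first is an average over lengths. The second is an average over orbits. It is the one which enters the diagonal approximation to the spectral form factor, because orbits of equal length add coherently. We write $A(L)\succeq e^{cL}$ when $\liminf_{L\to\infty}L^{-1}\ln A(L)\ge c$.

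On every surface $g_{\max}$ is unbounded \cite{Horowitz}, \cite{Randol}, but the identities responsible for this give only slow growth. Arithmetic groups lie at the other extreme. They have so few traces that $\bar g\succeq e^{L/2}$ \cite{BGGS}, \cite{LS}.

Intermediate behaviour was found numerically in \cite{BGGS} for the non-arithmetic Hecke triangles with angles $0,\pi/2,\pi/n$. Bogomolny and Schmit \cite{BS} explained it by comparing the number of orbits with the number of algebraic integers available as their traces. They assumed a scaling law for the lengths transformed by field isomorphisms and determined the scaling function numerically. In this way they obtained $\bar g\succeq e^{\lambda L}$ with $\lambda\approx0.13,\,0.13,\,0.09,\,0.18$ for $n=5,8,10,12$, the cases with one non-trivial isomorphism. They also found indications of a much smaller exponent for $n=7$. Their argument requires that the typical ratios of the transformed lengths to the true length have a sum $\Lambda$ less than one.

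Rigorous work is more recent. Belolipetsky, Cosac, D\'oria and Teixeira Paula \cite{BCDT} obtained exponential growth of $\bar g$, with an unspecified exponent, for groups with a modular embedding and one unbounded non-trivial conjugate. Zuevsky \cite{Zuevsky} treated more conjugates under a strong contraction hypothesis, for which he had no example. Both papers use a uniform bound $l_j\le(1-\epsilon)l$ on the transformed lengths. For groups with cusps such a bound is not available (see Section~\ref{hecke}), and we do not use it.

This paper has two aims. One is to give large exponents in closed form, with no numerical input. The other is to pass the threshold $\Lambda=1$. For the Hecke group of index $n$ let
\begin{equation}\label{Lambda}
q=\frac{\varphi(n)}2,\qquad
\Lambda=\sum_{\substack{1<j<n/2\\(j,n)=1}}\frac{n-2j}{n-2},
\end{equation}
where $\varphi$ is the Euler function. The group is non-arithmetic when $q\ge2$. We prove three statements about such groups.

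\medskip\noindent{\bf (I)} {\it If $\Lambda\le1$, then for every real $p>1$
\begin{equation}\label{moments}
M_p(L)\succeq\exp\left[\frac{1+\sqrt{p^2-(p^2-1)\Lambda}}{2}\,L\right].
\end{equation}
Moreover $\tilde g\succeq e^{\kappa L}$ and $g_{\max}\succeq e^{\nu L}$ with
\begin{equation}\label{kappanu}
\kappa=\sqrt{1-\tfrac34\Lambda}-\tfrac12,\qquad \nu=\tfrac12\sqrt{1-\Lambda}.
\end{equation}
Each of these exponents can be replaced by a strictly larger one. In particular $\tilde g$ grows exponentially for $n=14$ and $n=30$, where $\Lambda=1$.}

\medskip\noindent{\bf (II)} {\it For $n=14,16,20,24,30$ one has $g_{\max}\succeq e^{\nu L}$ with the positive values of $\nu$ given in Table~\ref{results}.}

\medskip\noindent{\bf (III)} {\it If $\Lambda<1$, then $\bar g\succeq e^{\lambda L}$ with $\lambda=(1-\Lambda)^2/(48(q-1))$.}

\medskip
Statements (I) and (II) are the main results. At $\Lambda=0$ formula (\ref{moments}) reduces to the arithmetic exponent $(p+1)/2$. Statement (III) is a complement, which supplies a proved explicit exponent for the quantity studied in \cite{BS}.

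\begin{table}
\caption{\small Non-arithmetic Hecke groups with $q\le4$. The rows $\kappa$ and $\nu$ give proved exponents for $\tilde g$ and $g_{\max}$, rounded down. A dash means that no positive exponent is obtained.}
\label{results}
\begin{center}\small
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$n$&5, 8&10&12&7&9&18\\\hline
$q$&2&2&2&3&3&3\\
$\Lambda$&1/3&1/2&1/5&4/5&6/7&3/4\\
$\kappa$&0.366&0.290&0.421&0.132&0.097&0.161\\
$\nu$&0.408&0.353&0.447&0.223&0.188&0.250\\
\hline\hline
$n$&14&30&24&20&16&15\\\hline
$q$&3&4&4&4&4&4\\
$\Lambda$&1&1&13/11&11/9&9/7&19/13\\
$\kappa$&$>0$&$>0$&--&--&--&--\\
$\nu$&0.04&0.10&0.06&0.002&0.01&--\\\hline
\end{tabular}
\end{center}
\end{table}

The material is arranged as follows. Section~\ref{hecke} recalls two properties of Hecke groups. Section~\ref{series} reduces all three statements to the convergence of one Poincar\'e series. Statements (I) and (II) are proved in Section~\ref{equal}, and (III) in Section~\ref{different}. Section~\ref{summary} sums up. Two technical estimates are proved in Appendices A and B.

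\section{Hecke triangles}\label{hecke}

Let $\HH$ be the upper half-plane with curvature $-1$ and distance $d$. The Hecke group $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ is generated by
\begin{equation}
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
T=\begin{pmatrix}1&\alpha\\0&1\end{pmatrix},\qquad \alpha=2\cos\frac\pi n .
\end{equation}
It is the free product of the cyclic groups generated by $S$ and by $U=TS$, of orders $2$ and $n$. Periodic orbits are conjugacy classes of primitive hyperbolic elements, and $|\Tr\gamma|=2\cosh(l/2)$. We put $X=\Gamma\backslash\HH$ and write $\langle\cdot\rangle$ for the average over $X$. The letters $c$ and $C$ denote positive constants which may change from line to line.

Let $J$ be the set of the $q$ integers $1\le j<n/2$ coprime with $n$, and let $J'=J\setminus\{1\}$. For $j\in J$ the substitution $\alpha\to\alpha_j=2\cos(\pi j/n)$ defines a homomorphism $\sigma_j:\Gamma\to\mathrm{PSL}_2(\mathbb R)$.

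The first property is arithmetic. By induction on the word length, each trace has the form $P(\alpha^2)$ or $\alpha P(\alpha^2)$, where $P$ has integer coefficients. The $\alpha_j^2$ are the $q$ conjugates of the algebraic integer $\alpha^2$. Hence the vector $(\Tr\sigma_j(\gamma))_{j\in J}$ lies in one of two fixed lattices in $\mathbb R^q$. Counting lattice points in a box gives, for all $Y_j\ge1$,
\begin{equation}\label{box}
\#\{\,|\Tr\gamma|\;:\;|\Tr\sigma_j(\gamma)|\le Y_j\ \text{for all }j\in J\,\}\le C\prod_{j\in J}Y_j .
\end{equation}
This is the count used in \cite{BS}.

The second property is the modular embedding of Cohen and Wolfart \cite{CW}. The triangle with vertices $\infty$, $i$, $e^{i\pi j/n}$ has angles $0,\pi/2,\pi j/n$. Map the triangle with $j=1$ conformally onto it, vertex to vertex, and continue by Schwarz reflection. The result is a holomorphic map $F_j:\HH\to\HH$ with
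\begin{equation}\label{equivariance}
F_j(\gamma z)=\sigma_j(\gamma)F_j(z).
\end{equation}
Let $|F_j'|$ be the norm of its derivative in the hyperbolic metrics. The Schwarz--Pick lemma gives $|F_j'|\le1$. The function
\begin{equation}
V=\sum_{j\in J'}|F_j'|^2
\end{equation}
is $\Gamma$-invariant, and $0\le V\le q-1$. Since $|F'_j|^2$ is the Jacobian, its average is the ratio $(n-2j)/(n-2)$ of the areas of the two triangles. Therefore
\begin{equation}
\langle V\rangle=\Lambda .
\end{equation}
For $q\ge2$ the function $V$ is not constant. Indeed, $F_j$ has local degree $j$ at $e^{i\pi/n}$, so $V$ vanishes there, while $\Lambda>0$.

These area ratios are known to be the Lyapunov exponents of the $\sigma_j$ along the geodesic flow \cite{BM}, \cite{Wright}. This identifies (\ref{Lambda}) with the sum considered in \cite{BS}, although our proofs do not need the identification. The contraction holds only on average. The element $T^mS$ has traces $m\alpha_j$, so the ratio of each transformed length to its true length tends to one as $m\to\infty$.

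\section{Poincar\'e series with transformed lengths}\label{series}

For $\gamma\in\Gamma$ put
\begin{equation}
d_j(\gamma)=d\big(F_j(i),\sigma_j(\gamma)F_j(i)\big),\qquad h(\gamma)=\sum_{j\in J'}d_j(\gamma),
\end{equation}
where $F_1$ is the identity. These functions are subadditive, and
\begin{equation}
0\le d_j(\gamma)\le d_1(\gamma),\qquad |\Tr\sigma_j(\gamma)|\le2e^{d_j(\gamma)/2}.
\end{equation}
For real $s$ let $\delta(s)$ be the abscissa of convergence in $\delta$ of
\begin{equation}\label{Z}
Z(\delta,s)=\sum_{\gamma\in\Gamma}e^{-\delta d_1(\gamma)-s\,h(\gamma)} .
\end{equation}
This function replaces the scaling function of \cite{BS}. Its definition requires no hypothesis.

Positive $s$ selects orbits with small transformed traces. Let $s>0$ and $1/2<\delta<\delta(s)$. In Appendix A we prove that for every large $L$ there are numbers $L_j\ge0$ ($j\in J'$), with sum $H$, and
\begin{equation}\label{cell}
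N\ge e^{\delta L+sH}
\end{equation}
primitive orbits which have length at most $L$ and satisfy $|\Tr\sigma_j(\gamma)|\le Ce^{L_j/2}$ for all $j\in J'$.

By (\ref{box}) these orbits have only $N'\le Ce^{(L+H)/2}$ different lengths. H\"older's inequality gives $M_p(L)\ge N^p/N'^{\,p-1}$, and clearly $g_{\max}(L)\ge N/N'$. The unknown $H$ cancels if we take $s=(p-1)/(2p)$ in the first bound and $s=1/2$ in the second. Letting $\delta\to\delta(s)$, we obtain
\begin{align}
M_p(L)&\succeq\exp\left[\left(p\,\delta\Big(\frac{p-1}{2p}\Big)-\frac{p-1}2\right)L\right],\label{Mp}\\
g_{\max}(L)&\succeq\exp\left[\left(\delta(\tfrac12)-\tfrac12\right)L\right],\label{gmax}
\end{align}
whenever the value of $\delta(\cdot)$ concerned exceeds $1/2$.

Negative arguments control the number of different lengths. Let $s>0$ and $\delta>\delta(-s)$. Every closed geodesic meets a fixed compact part of $X$. Hence an orbit of length at most $L$ has a representative with $d_1\le L+C$. Sort these representatives by the integer parts $L_j$ of the $d_j$, $j\in J'$. There are $O(L^{q-1})$ cells. A cell with $\sum L_j=H$ contains $N\le Ce^{\delta L-sH}$ elements. The number of lengths in it is at most
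\[
\min\big(N,Ce^{(L+H)/2}\big)\le N^{\frac1{1+2s}}\big(Ce^{(L+H)/2}\big)^{\frac{2s}{1+2s}}\le Ce^{\frac{\delta+s}{1+2s}L}.
\]
Summing over the cells gives
\begin{equation}\label{gbar}
\bar g(L)\succeq\exp\left[\frac{1+s-\delta(-s)}{1+2s}\,L\right].
\end{equation}

\section{Periodic orbits with equal lengths}\label{equal}

To bound $\delta(s)$ from below, we replace the factor $e^{-sh(\gamma)}$ by a matrix element of a unitary representation. For $0<s\le1/2$ consider the spherical function
\begin{equation}\label{Phi}
\Phi_s(d)=\frac1\pi\int_0^\pi(\cosh d+\sinh d\,\cos\phi)^{-s}\,d\phi .
\end{equation}
It belongs to the complementary series for $s<1/2$ and to the principal series for $s=1/2$. Thus $\Phi_s(d(z,z'))$ is a positive definite kernel on $\HH$ (see e.g.\ \cite{Knapp}). We also use the standard estimates
\begin{equation}\label{Phibounds}
0<\Phi_s(d)\le C(1+d)e^{-sd},\qquad \Phi_s(d)=1-\tfrac14s(1-s)d^2+O(d^4).
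\end{equation}

A product of positive definite kernels is positive definite. Hence there is a real Hilbert space $\mathcal H$, spanned by unit vectors $\ee(\vec x)$ depending smoothly on $\vec x\in\HH^{J'}$, such that
\begin{equation}\label{kernel}
\big(\ee(\vec x),\ee(\vec y)\big)=\prod_{j\in J'}\Phi_s(d(x_j,y_j)).
\end{equation}
The kernel is invariant under isometries of each factor. So the rule
\[
\Pi(\gamma)\,\ee(\vec x)=\ee\big((\sigma_j(\gamma)x_j)_{j\in J'}\big)
\]
defines a representation of $\Gamma$ by isometries of $\mathcal H$.

The link between Poincar\'e series and the bottom of a spectrum is classical \cite{Sullivan}. The inequality $\delta(1/2)>1/2$ is of the kind which occurs in the study of temperedness for discrete subgroups of products \cite{EO}, \cite{WW}. What is needed here is a good trial vector. We give two.

\subsection{Groups with $\Lambda\le1$}\label{sub1}

Let $\Delta\le0$ be the Laplace--Beltrami operator. Denote the bottom of the spectrum of $-\Delta+tV$ on $X$ by
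\begin{equation}
\mu(t)=\inf_f\frac{\langle|\nabla f|^2+tVf^2\rangle}{\langle f^2\rangle},
\end{equation}
where $f$ runs over smooth real functions of compact support on $X$. We show that, for $0<s\le1/2$,
\begin{equation}\label{variational}
\delta(s)\ge\frac12+\sqrt{\frac14-\mu\big(s(1-s)\big)}\qquad\text{if }\ \mu\big(s(1-s)\big)<\frac14 .
\end{equation}

Put $\ee_F(z)=\ee\big((F_j(z))_{j\in J'}\big)$. By (\ref{equivariance}), $\ee_F(\gamma z)=\Pi(\gamma)\ee_F(z)$. By (\ref{Phibounds}), (\ref{kernel}) and the conformality of the $F_j$,
\[
\|\ee_F(z)-\ee_F(z')\|^2=\tfrac12s(1-s)V(z)\,d(z,z')^2+o\big(d(z,z')^2\big).
\]
Summing over two orthogonal directions gives $\|\nabla\ee_F\|^2=s(1-s)V$. Take $f$ with $\langle f^2\rangle=1$ and put $\psi=f\ee_F$. Since $\ee_F$ is a unit vector, it is orthogonal to its derivatives. Therefore
\begin{equation}
E:=\langle\|\nabla\psi\|^2\rangle=\langle|\nabla f|^2+s(1-s)Vf^2\rangle .
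\end{equation}

Let $p_\tau(d)$ be the heat kernel of $\Delta$ on $\HH$. Convolution with it defines a self-adjoint contraction semigroup $P_\tau$ on the equivariant maps $\HH\to\mathcal H$ which are square integrable over $X$. Its generator acts on $\psi$ as $\Delta$. The spectral theorem and Jensen's inequality give
\begin{equation}\label{jensen}
\langle(P_\tau\psi,\psi)\rangle\ge e^{-E\tau}.
\end{equation}
For $\delta>1/2$ the Green function
\begin{equation}\label{green}
G_\delta(d)=\int_0^\infty e^{\delta(1-\delta)\tau}p_\tau(d)\,d\tau
\end{equation}
is positive, has a logarithmic singularity at $d=0$, and lies between two constant multiples of $e^{-\delta d}$ for $d\ge1$ \cite{Hejhal}.

Suppose that $\delta>1/2$ and $\delta(1-\delta)>\mu(s(1-s))$. Choose $f$ with $E<\delta(1-\delta)$. Multiply (\ref{jensen}) by $e^{\delta(1-\delta)\tau}$ and integrate over $\tau$. This gives
\[
\int_X\!\int_\HH G_\delta(d(z,z'))\,|f(z)f(z')|\prod_{j\in J'}\Phi_s\big(d(F_jz,F_jz')\big)\,dA(z')\,dA(z)=\infty .
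\]
The support of $f$ in $\HH$ is covered by the translates of a compact set $K$. For $z\in K$ and $z'\in\gamma K$ one has $d(F_jz,F_jz')=d_j(\gamma)+O(1)$ for all $j\in J$. By (\ref{Phibounds}) the integral is at most
\[
C+C\sum_{\gamma}(1+d_1(\gamma))^{q-1}e^{-\delta d_1(\gamma)-sh(\gamma)} .
\]
This series must therefore diverge, so $\delta(s)\ge\delta$. This proves (\ref{variational}).

The surface $X$ is complete and has finite area, so constants are admissible limits of trial functions. Taking $f=1$ gives $\mu(t)\le t\Lambda$. For $f=1+\epsilon u$, with $u$ of compact support, the derivative of the quotient at $\epsilon=0$ is $2t\langle(V-\Lambda)u\rangle$. It does not vanish for all $u$, because $V$ is not constant. Hence $\mu(t)<t\Lambda$ for $t>0$. For $\Lambda\le1$ and $0<s\le1/2$ we conclude that
\begin{equation}\label{closed}
\delta(s)>\frac12+\sqrt{\frac14-s(1-s)\Lambda}\;.
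\end{equation}
If $s=(p-1)/(2p)$, then $s(1-s)=(p^2-1)/(4p^2)$. Inserting (\ref{closed}) into (\ref{Mp}) gives (\ref{moments}) with a strictly larger exponent. The case $p=2$ gives $\kappa$, and (\ref{gmax}) gives $\nu$. This proves (I).

Apart from the strict inequality, only (\ref{box}), (\ref{equivariance}) and the finiteness of the area were used. So (\ref{moments}) and (\ref{kappanu}) hold for any cofinite Fuchsian group with these two properties and with $\Lambda:=\langle V\rangle\le1$. Examples are the infinitely many primitive Teichm\"uller curves of genus two with a double zero \cite{McMullen}, for which $\Lambda=1/3$ \cite{Bainbridge}. Each of them has $g_{\max}\succeq e^{L/\sqrt6}$.

The bounds can be compared with the data of \cite{BS}. For $n=5$ that paper fits the scaling function by $f(x)\approx-0.094+0.56x-0.83x^2$. The same counting applied to this fit predicts
\[
\max_x\big[2f(x)+\tfrac12(1-x)\big]\approx0.37,\qquad \max_x\big[f(x)+\tfrac12(1-x)\big]\approx0.41
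\]
for $\tilde g$ and $g_{\max}$. The proved values are $0.366$ and $0.408$.

\subsection{Groups beyond the threshold}\label{sub2}

For $\Lambda>1$ a constant $f$ gives nothing in (\ref{variational}). We use instead the free product structure of $\Gamma$, with a trial vector attached to the vertex of order $n$. Throughout this subsection $s=1/2$ and $n\ge14$.

We need the following estimate, proved in Appendix B. If $\delta'>\max(\frac12,\delta(\frac12))$, there is a constant $K_0$ such that
\begin{equation}\label{norm}
\Big\|\sum_\gamma v(\gamma)\Pi(\gamma)\Big\|\le K_0
\end{equation}
for every finitely supported function $v$ with $0\le v(\gamma)\le e^{-\delta'd_1(\gamma)}$.

The element $\sigma_j(U)$ is a rotation about $c_j=e^{i\pi j/n}$, and $S$ is the half-turn about $i$. The distance $r_j$ from $i$ to $c_j$ satisfies $\cosh r_j=1/\sin(\pi j/n)$. Put $\ee_0=\ee((c_j)_{j\in J'})$. Then
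\[
\Pi(U)\ee_0=\ee_0,\qquad \Xi:=(\Pi(S)\ee_0,\ee_0)=\prod_{j\in J'}\Phi_{1/2}(2r_j).
\]
Let $\agm$ denote the arithmetic--geometric mean. Gauss's formula states that the mean value of $(x^2\cos^2\phi+y^2\sin^2\phi)^{-1/2}$ is $1/\agm(x,y)$. Applied to (\ref{Phi}), it gives $\Phi_{1/2}(2r)=1/\agm(1,\cosh r)$. The second step of the iteration gives $\agm(x,y)\le(\sqrt x+\sqrt y)^2/4$. Hence
\begin{equation}\label{Xi}
\Xi\ge\prod_{j\in J'}\frac{4\sin(\pi j/n)}{\big(1+\sqrt{\sin(\pi j/n)}\big)^2}.
\end{equation}

Next we attach weights to the letters $U^kS$. The element $U^k$ rotates by $2\pi k/n$ about a point at distance $r_1$ from $i$, so
\[
\sinh\tfrac12d_1(U^kS)=\cot\frac\pi n\,\Big|\sin\frac{\pi k}n\Big| .
\]
Put $b^2=2+4\cot^2(\pi/n)$, so that $b>5$, and define
\begin{equation}
\omega(x)=\big(25\cos^2x+b^2\sin^2x\big)^{-1/2},\qquad \omega_k=\omega(\pi k/n).
\end{equation}
The number $25$ is merely a convenient choice. From $e^d\le2+4\sinh^2(d/2)$ we get
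\begin{equation}\label{weights}
1/b\le\omega_k\le e^{-d_1(U^kS)/2}.
\end{equation}
One can also write
\[
\omega(x)=\frac2{b+5}\,\Big|\Big(1-\frac{b-5}{b+5}\,e^{2ix}\Big)^{-1/2}\Big|^2 .
\]
The Taylor coefficients of $(1-y)^{-1/2}$ are positive, so the Fourier coefficients $\hat\omega_m$ of $\omega$ in the basis $e^{2imx}$ are positive. The discrete sums $\sum_{k=0}^{n-1}\omega_ke^{-2\pi ikm/n}=n\sum_{m'\equiv m\ (n)}\hat\omega_{m'}$ are therefore positive as well. Two facts follow. The self-adjoint operator $A=\sum_{k=0}^{n-1}\omega_k\Pi(U)^k$ is positive, and $A\ee_0=a\ee_0$ with
\begin{equation}\label{a}
a=\sum_{k=0}^{n-1}\omega_k\ge n\hat\omega_0=\frac n{\agm(5,b)}\ge\frac{4n}{(\sqrt5+\sqrt b)^2}.
\end{equation}

Since $\omega_0=1/5$, the operator which appends one letter is
\begin{equation}
B=\sum_{k=1}^{n-1}\omega_k\Pi(U^kS)=\big(A-\tfrac15\big)\Pi(S).
\end{equation}
Let $\rho=\lim\|B^m\|^{1/m}$. We bound $\rho$ from both sides.

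For the upper bound take $\delta'$ as in (\ref{norm}). By (\ref{weights}),
\[
b^{1-2\delta'}\omega_k\le\omega_k^{2\delta'}\le e^{-\delta'd_1(U^kS)}.
\]
Different words in the letters $U^kS$, $1\le k\le n-1$, are different elements of $\Gamma$, and $d_1$ is subadditive. So (\ref{norm}) applies to every power of $b^{1-2\delta'}B$. It follows that $\rho\le b^{2\delta'-1}$. Letting $\delta'$ decrease, we find
\begin{equation}\label{rhodelta}
\delta(\tfrac12)-\tfrac12\ge\frac{\ln\rho}{\ln b^2}\qquad\text{if }\rho>1 .
\end{equation}

The operator $B$ is not self-adjoint. For the lower bound we pass to a self-adjoint operator, as in the Ihara--Bass formula \cite{Bass}. For real $\zeta>1/5$ the relation $\Pi(S)^2=1$ gives
\[
\zeta-B=(1-AQ_\zeta)\big(\zeta+\tfrac15\Pi(S)\big),\qquad Q_\zeta=\frac{\zeta\,\Pi(S)-1/5}{\zeta^2-1/25}.
\]
If also $\zeta>\rho$, the left side is invertible. Then $1-AQ_\zeta$ is invertible, and so is
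\[
1-A^{1/2}Q_\zeta A^{1/2}.
\]
This last operator is self-adjoint, is norm continuous in $\zeta$, and tends to the identity as $\zeta\to\infty$. It is therefore positive for all $\zeta>\max(\rho,1/5)$. Evaluating it on $\ee_0$ gives $a(\zeta\Xi-1/5)<\zeta^2-1/25$ in this range.

Consequently, if some $\zeta>1$ satisfies
\begin{equation}\label{criterion}
a\big(\zeta\,\Xi-\tfrac15\big)\ge\zeta^2-\tfrac1{25},
\end{equation}
then $\rho\ge\zeta$. By (\ref{rhodelta}) and (\ref{gmax}),
\begin{equation}\label{nu2}
g_{\max}(L)\succeq\exp\left[\frac{\ln\zeta}{\ln b^2}\,L\right].
\end{equation}

Table~\ref{check} verifies (\ref{criterion}) for the five groups. Its entries are values of the elementary expressions (\ref{Xi}) and (\ref{a}), rounded in the safe direction. The last column, divided into the logarithm of $\zeta$ as in (\ref{nu2}), gives the exponents of Table~\ref{results}. This proves (II).

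\begin{table}
\caption{\small Verification of (\ref{criterion}). The factors, $\Xi$, $a$ and the left side are bounded from below. The right side and $\ln b^2$ are bounded from above.}
\label{check}
\begin{center}\footnotesize
\begin{tabular}{|c||c|c|c|c||c|c|c||c|}
\hline
$n$&$J'$&factors in (\ref{Xi})&$\Xi$&$a$&$\zeta$&left&right&$\ln b^2$\\\hline
14&3, 5&.7786, .9485&.738&2.058&1.210&1.4261&1.4241&4.367\\
16&3, 5, 7&.7294, .9099, .9903&.657&2.176&1.050&1.0659&1.0625&4.636\\
20&3, 7, 9&.6481, .9431, .9938&.607&2.377&1.012&0.9847&0.9842&5.085\\
24&5, 7, 11&.7683, .8877, .9957&.679&2.544&1.388&1.8887&1.8866&5.451\\
30&7, 11, 13&.8098, .9553, .9889&.765&2.751&1.820&3.2800&3.2724&5.898\\\hline
\end{tabular}
\end{center}
\end{table}

\section{The mean over different lengths}\label{different}

The same Schr\"odinger operator, with the sign of the potential reversed, bounds $\delta(-s)$ from above. Put $r=q-1$. For $s>0$ let $t=2s+4rs^2$. We first show that, for $x>0$,
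\begin{equation}\label{upper}
\mu(-t)\ge-x\quad\Longrightarrow\quad\delta(-s)\le1+x/2 .
\end{equation}

Consider the function
\[
D(z)=\sum_{j\in J'}2\ln\cosh\tfrac12d(F_j(i),F_j(z)),
\]
which satisfies $D(\gamma i)=h(\gamma)+O(1)$. The radial function $2\ln\cosh(d/2)$ has Laplacian $1$ and gradient of norm at most $1$. Since the $F_j$ are holomorphic, $\Delta D=V$ and $|\nabla D|^2\le rV$. Hence $\Delta e^{2sD}\le tVe^{2sD}$.

Let $\beta_\tau$ be the Brownian motion with generator $\Delta$ started at $i$, and put $I_\tau=\int_0^\tau V(\beta_u)\,du$. The last inequality shows that $\exp(2sD(\beta_\tau)-tI_\tau)$ is a supermartingale, so its expectation is at most $1$. The Cauchy--Schwarz inequality and the Feynman--Kac formula on $X$ give
\[
\big(\mathbb E\,e^{sD(\beta_\tau)}\big)^2\le\mathbb E\,e^{tI_\tau}=\big(e^{\tau(\Delta+tV)}1\big)(i)\le Ce^{x\tau}.
\]
In the last step we used that the constant $1$ and the heat kernel of $X$ at time one, based at $i$, are square integrable.

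Take $\delta=1+x/2$, so that $\delta(\delta-1)>x/2$. By (\ref{green}), the function $G_\delta(d(i,z))e^{sD(z)}$ is integrable over $\HH$. On the unit ball about $\gamma i$ it is at least $ce^{-\delta d_1(\gamma)+sh(\gamma)}$. These balls have bounded overlap. Hence $Z(\delta,-s)<\infty$, which proves (\ref{upper}).

To estimate $\mu(-t)$ we use the fact that $-\Delta$ on $X$ has no spectrum in $(0,1/4)$ \cite{Sarnak}. We recall the reason. The spectrum below $1/4$ is discrete. An eigenfunction with eigenvalue in $(0,1/4)$ would give two functions with disjoint compact connected supports and Rayleigh quotients below $1/4$, one in each of two nodal domains. The surface $X$ is a sphere with three marked points. A simple closed curve separating the supports would leave one of them in a disc with at most one marked point. That function would lift to the quotient of $\HH$ by a cyclic group, where $-\Delta\ge1/4$.

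Suppose now that $x>0$ satisfies
\begin{equation}\label{xcondition}
x(1+4x-4rt)\ge\Lambda t .
\end{equation}
Then $m=x+1/4$ exceeds $rt$. Since $0\le V\le r$ and $\langle V\rangle=\Lambda$, convexity gives
\[
\big\langle(m-tV)^{-1}\big\rangle\le\frac{\Lambda/r}{m-rt}+\frac{1-\Lambda/r}m\le4,
\]
where the last inequality is equivalent to (\ref{xcondition}). By Cauchy--Schwarz, $\langle f\rangle^2\le4\langle(m-tV)f^2\rangle$. Therefore
\[
\langle|\nabla f|^2\rangle\ge\tfrac14\big(\langle f^2\rangle-\langle f\rangle^2\big)\ge\langle(tV-x)f^2\rangle ,
\]
that is, $\mu(-t)\ge-x$. From (\ref{upper}) and (\ref{gbar}) we obtain
\begin{equation}\label{lambda}
\bar g(L)\succeq\exp\left[\frac{s-x/2}{1+2s}\,L\right].
\end{equation}

For $\Lambda<1$ take $u=(1-\Lambda)/22$, $s=u/r$ and $x=(1+\Lambda)s$. Condition (\ref{xcondition}) follows from
\[
(1+\Lambda)(1-8u-16u^2)\ge\Lambda(2+4u),
\]
and this holds because $1-\Lambda=22u\ge20u+32u^2$. Since $1+2s\le12/11$, the exponent in (\ref{lambda}) is at least $(1-\Lambda)^2/(48r)$. This proves (III).

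For $q=2$ a better choice is $s=1/10$, with $x=0.137$, $0.169$, $0.105$ for $\Lambda=1/3$, $1/2$, $1/5$ respectively. It gives $\lambda=0.026$ for $n=5$ and $8$, $\lambda=0.012$ for $n=10$, and $\lambda=0.039$ for $n=12$. These values remain well below the numerical estimates of \cite{BS}.

\section{Summary}\label{summary}

Exponentially large multiplicities have been proved for the twelve non-arithmetic Hecke groups with
\[
n=5,\,7,\,8,\,9,\,10,\,12,\,14,\,16,\,18,\,20,\,24,\,30 .
\]

For $\Lambda\le1$ the modular embedding supplies a trial vector whose energy is a ratio of areas. This gives the bound (\ref{moments}) for all moments. For $n=5$ the multiplicity averaged over orbits grows with exponent greater than $(\sqrt3-1)/2$, and the largest multiplicity with exponent greater than $1/\sqrt6$.

For $n=16,20,24$ a typical orbit has more traces available than there are orbits, and the condition $\Lambda<1$ fails. Large multiplicities are nevertheless present. They come from the orbits whose transformed lengths are unusually small.

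All these results are lower bounds. We do not claim that $\bar g$ grows when $\Lambda\ge1$. The case $n=15$ and the groups with $q\ge5$ are not settled here.

\section*{Appendix A}

Here we prove (\ref{cell}). Fix $s>0$ and $1/2<\delta<\delta_1<\delta_2<\delta(s)$. The operator norm of a matrix $\gamma\in\Gamma$ is $\|\gamma\|=e^{d_1(\gamma)/2}$.

The group $\Gamma$ is not elementary, so it contains four matrices which form a basis of all real $2\times2$ matrices. Call this set $\mathcal B$. As $Y$ runs over matrices of norm one, the supremum of $\|\gamma Y\gamma'\|$ is $\|\gamma\|\|\gamma'\|$, and that of $|\Tr\gamma Y|$ is at least $\|\gamma\|$. Expanding $Y$ in the basis shows that for all $\gamma,\gamma'\in\Gamma$ there are $\eta,\eta'\in\mathcal B$ with
\begin{equation}\label{basis}
d_1(\gamma\eta\gamma')\ge d_1(\gamma)+d_1(\gamma')-C,\qquad |\Tr\gamma\eta'|\ge c\|\gamma\| .
\end{equation}

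We first show that
\begin{equation}\label{allL}
\sum_{d_1(\gamma)\le L}e^{-sh(\gamma)}\ge e^{\delta_1L}\qquad\text{for all large }L .
\end{equation}
Since $\delta_2<\delta(s)$, there are arbitrarily large integers $R$ for which the shell $\mathcal E_1=\{R-1<d_1\le R\}$ satisfies $\sum_{\mathcal E_1}e^{-sh}\ge e^{\delta_2R}$. Let $\mathcal E_{k+1}$ consist of the products $\xi=\gamma\eta\gamma'$ with $\gamma\in\mathcal E_k$ and $\gamma'\in\mathcal E_1$, where $\eta$ is chosen for each pair as in (\ref{basis}).

For the points $i$, $\gamma'^{-1}i$, $\xi^{-1}i$ the triangle inequality is an equality up to a bounded error. In the hyperbolic plane this forces $\gamma'^{-1}i$ to lie within a bounded distance of the point at distance $R$ on the ray from $i$ through $\xi^{-1}i$. Thus each $\xi$ arises from at most $C$ pairs, with $C$ independent of $k$ and $R$. Also $h(\xi)\le h(\gamma)+h(\gamma')+C$. By induction,
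\[
\sum_{\mathcal E_k}e^{-sh}\ge\big(e^{\delta_2R}/C\big)^k,\qquad d_1\le k(R+C)\ \text{ on }\mathcal E_k .
\]
Fixing a large $R$ and taking $k=\lfloor L/(R+C)\rfloor$ gives (\ref{allL}).

Apply (\ref{allL}) with $L-C_0$ in place of $L$, where $C_0=\max_{\mathcal B}d_1$. Sort the elements by the integer parts $L_j$ of the $d_j$, $j\in J'$. There are at most $(L+1)^{q-1}$ cells. One of them, with $\sum L_j=H$, contains at least $cL^{1-q}e^{\delta_1L+sH}$ elements.

Replace each $\gamma$ in this cell by $\gamma\eta'$ from (\ref{basis}). This map is at most four-to-one, and it changes each $d_j$ by a bounded amount. The new elements satisfy $d_1\le L$ and $|\Tr\sigma_j|\le Ce^{L_j/2}$. Apart from a bounded number, they are hyperbolic and their lengths satisfy $\max(1,d_1-C)\le l\le d_1$. If $u$ is the distance from $i$ to the axis, then $\sinh(d_1/2)=\cosh u\,\sinh(l/2)$. Hence $u\le C$.

A conjugacy class of length $l\le L$ has $O(L)$ members whose axis passes within distance $C$ of $i$. Indeed, each such member corresponds to a point of $\Gamma i$ within distance $C$ of a fixed segment of length $l$ on one axis. We therefore obtain at least $cL^{-q}e^{\delta_1L+sH}$ conjugacy classes. The non-primitive classes of length at most $L$ number $O(Le^{L/2})$. Since $\delta_1>\delta>1/2$ and $H\ge0$, discarding them leaves at least $e^{\delta L+sH}$ classes for large $L$.

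\section*{Appendix B}

Here we prove (\ref{norm}). The passage from matrix elements to operator norms follows an idea used in \cite{CHH}. Choose $\delta$ with $\delta'>\delta>\max(\frac12,\delta(\frac12))$, and put $w=e^{-\delta d_1}$ and $w'=e^{-\delta'd_1}$. We claim that the convolution on $\Gamma$ satisfies
\begin{equation}\label{conv}
(w'*w)(\gamma)=\sum_{\eta\in\Gamma}e^{-\delta'd(i,\eta i)-\delta d(\eta i,\gamma i)}\le K_0\,w(\gamma).
\end{equation}
Let $u$ be the distance from $\eta i$ to the segment $[i,\gamma i]$. Let $y$ be the distance from $i$ to the point of the segment nearest to $\eta i$. Hyperbolic trigonometry gives
\[
d(i,\eta i)\ge y+u-C,\qquad d(\eta i,\gamma i)\ge d_1(\gamma)-y+u-C .
\]
The elements $\eta$ with given integer parts of $y$ and $u$ send $i$ into one ball of radius $u+3$, so there are $O(e^u)$ of them. The sum in (\ref{conv}) is therefore at most
\[
Ce^{-\delta d_1(\gamma)}\sum_{y=0}^\infty e^{-(\delta'-\delta)y}\sum_{u=0}^\infty e^{(1-\delta-\delta')u}.
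\]
Both series converge, which proves (\ref{conv}).

Let $W=\sum v(\gamma)\Pi(\gamma)$, where $0\le v\le w'$ is finitely supported. The function $w'$ is invariant under inversion, and $w$ is positive with $w(1)=1$. By (\ref{conv}), the coefficients of $(W^*W)^k$ lie between $0$ and $K_0^{2k}w$.

Let $\mathbf v$ be a unit vector which is a finite combination of the $\ee(\vec x)$. By (\ref{Phibounds}) and (\ref{kernel}),
\[
|(\Pi(\gamma)\mathbf v,\mathbf v)|\le C_{\mathbf v}(1+d_1(\gamma))^{q-1}e^{-h(\gamma)/2}.
\]
Since $\delta>\delta(1/2)$, the product of this bound with $w$ is summable over $\Gamma$. Jensen's inequality now gives
\[
\|W\mathbf v\|^{2k}\le\big((W^*W)^k\mathbf v,\mathbf v\big)\le C'_{\mathbf v}K_0^{2k}.
\]
Letting $k\to\infty$ yields $\|W\mathbf v\|\le K_0$. Such vectors are dense in the unit sphere of $\mathcal H$, so $\|W\|\le K_0$.

\end{document}
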